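\documentclass[12pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}[section]

\renewcommand{\H}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Weakly Reversible Systems, Shortcuts in Cycles, and Toric Differential Inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Weakly reversible reaction networks give rise to polynomial dynamical systems whose coefficients are often uncertain or time-dependent. Craciun showed that every such system, with coefficients bounded away from zero and infinity, can be embedded into a toric differential inclusion. We give a short, self-contained proof of this theorem. We repeatedly bypass the vertex of a cycle that has the largest outgoing flux, and observe that each bypass splits off one vector allowed by the inclusion. The argument needs no duality theorem for cones, no estimate of fluxes across cuts, and no separate treatment of the uncertainty regions.
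\end{abstract}

\section{Introduction}

Models of interacting chemical species or populations often have the form
\begin{equation}\label{eq:intro}
\frac{dx}{dt}=\sum_{i=1}^m k_i(t)\,x^{s_i}v_i ,\qquad x\in\RR^n_{>0},
\end{equation}
where $s_i,v_i\in\RR^n$ and $x^s=x_1^{s_1}\cdots x_n^{s_n}$ for $s=(s_1,\dots,s_n)$. Typically one knows only that the coefficients $k_i(t)$ stay in some interval $[\eps,1/\eps]$ with $\eps>0$. Following~\cite{Craciun_2019}, we call (\ref{eq:intro}) a {\em variable-$k$ polynomial dynamical system}, even when the exponents are arbitrary real numbers.

To decide whether a species can die out, it helps to have constraints on the direction of motion that hold for all admissible coefficients. The main theorem of~\cite{Craciun_2019} provides such constraints for weakly reversible systems: the velocity always lies in a cone that is determined by the position of $\log x$ relative to a polyhedral fan. In other words, the system is embedded into a {\em toric differential inclusion}.

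Here we derive this theorem, in full generality, from one identity between vectors, namely (\ref{eq:shortcut}) below. Section~2 recalls the graphs that generate our systems and discusses earlier work. Section~3 defines toric differential inclusions and gives a test for a vector to be allowed by one. Section~4 proves the embedding theorem. Section~5 compares the proof with earlier arguments and records what else it gives.

\section{Euclidean embedded graphs}

We use the terminology of~\cite{Craciun_2019}. An {\em E-graph} is a finite directed graph $\G=(V,E)$ with $V\subset\RR^n$. An edge $e=(s,s')$ has {\em source} $s(e)=s$ and {\em edge vector} $v(e)=s'-s$. The variable-$k$ systems {\em generated by} $\G$ are
\begin{equation}\label{eq:system}
\frac{dx}{dt}=f(x,t):=\sum_{e\in E}k_e(t)\,x^{s(e)}v(e),\qquad \eps\le k_e(t)\le\frac1\eps ,
\end{equation}
for some $\eps>0$. The graph is {\em weakly reversible} if each of its edges lies on a directed cycle. A system is {\em weakly reversible} if some such graph generates it. We may assume that $\G$ has no loops and at least one edge, since loops contribute nothing to $f$ and the zero vector field is embedded into every toric differential inclusion.

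\bigskip

\noindent
{\bf Example 1.} Take the cycle $s_1\to s_2\to s_3\to s_1$ with $s_1=(0,0)$, $s_2=(2,0)$, $s_3=(1,1)$. Its fluxes are $a_1=k_1$, $a_2=k_2x_1^2$ and $a_3=k_3x_1x_2$. Where $a_1\le a_2\le a_3$, it is useful to write
\begin{align*}
f&=a_1(s_2-s_1)+a_2(s_3-s_2)+a_3(s_1-s_3)\\
 &=(a_3-a_2)(s_1-s_3)+(a_2-a_1)(s_1-s_2).
\end{align*}
In the second line the coefficients are nonnegative, and each vector points from a vertex of larger flux to a vertex of smaller flux. We will see that every cycle can be rewritten in this way.

\subsection{Earlier work}

Invariant regions for variable-$k$ systems in two variables were constructed by Craciun, Nazarov and Pantea~\cite{CNP}. The embedding theorem is~\cite[Theorem~4.1]{Craciun_2019}, and it is the first step in Craciun's approach to the Global Attractor Conjecture~\cite{Craciun_GAC}. Its original proof treats one cycle at a time. It orders the vertices by their projections on a line, expands all edge vectors in consecutive differences, and compares the positive and negative terms of each coefficient. This is done first outside the uncertainty regions (the neighborhoods of the lower-dimensional cones of the fan), and then inside them. Craciun and Deshpande~\cite{Craciun_Deshpande} extended the theorem to the larger class of endotactic graphs. For constant rates, M\"uller~\cite{Muller} obtained a related expansion in consecutive differences from a factorization of the graph Laplacian.

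The shortest earlier route to the theorem that we know of goes through the directed-cut estimate in a recent preprint of OpenAI on persistence~\cite{OpenAI}, which is also presented by Lv, Ni, Wang and He~\cite[Lemma~3.2]{Lv}. That estimate is a scalar inequality, and it yields the embedding when combined with duality for polyhedral cones. We return to it in Section~5.

Several of our ingredients are old. Decomposing a network into cycles goes back to Horn and Jackson~\cite{Horn_Jackson}. Our fan and our reduction to cycles are those of~\cite{Craciun_2019}, and Lemma~\ref{lem:test} isolates a fact that is used there. Lemma~\ref{lem:cycle} is a cone-valued form of the rearrangement inequality~\cite[Theorem~368]{HLP} for a cyclic permutation, and its proof adapts the classical exchange argument. Our contribution is the observation that this exchange, applied to the fluxes, proves the embedding theorem directly.

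\section{Toric differential inclusions}

By a {\em convex cone} we mean a nonempty subset of $\RR^n$ that is closed under nonnegative linear combinations. The {\em polar} of a cone $C$ is the convex cone
\[
C^o=\{u\in\RR^n \mid u\cdot Y\le 0 \text{ for all } Y\in C\}.
\]
A {\em complete fan} is a finite family of polyhedral cones that covers $\RR^n$, is closed under taking faces, and in which any two cones meet in a common face.

\begin{defn}[\cite{Craciun_2019}]
For a complete fan $\F$ and a number $\delta>0$, put
\begin{equation}\label{eq:tdi}
F_{\F,\delta}(X)=\sum_{\substack{C\in\F\\ \dist(X,C)\le\delta}}C^o .
\end{equation}
The associated {\em toric differential inclusion} is $\frac{dx}{dt}\in F_{\F,\delta}(\log x)$. The system (\ref{eq:system}) is {\em embedded} into it if $f(x,t)\in F_{\F,\delta}(\log x)$ for all $x\in\RR^n_{>0}$ and all~$t$.
\end{defn}

\noindent
Note that $F_{\F,\delta}(X)$ is a convex cone that contains each of its summands.

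A finite set $\H$ of hyperplanes through the origin defines a complete fan $\F_\H$ in the usual way~\cite[Section~7.1]{Ziegler}. To form a cone of $\F_\H$, choose for each $H\in\H$ either $H$ itself or one of its two closed half-spaces, and intersect the chosen sets. In particular, each of these half-spaces is a union of cones of~$\F_\H$.

\begin{lem}\label{lem:test}
Let $u\neq0$ and $u^\perp\in\H$. If $X\cdot u\le\delta\|u\|$, then $u\in F_{\F_\H,\delta}(X)$.
\end{lem}

\begin{proof}
The point $Y=X-\delta u/\|u\|$ lies in the half-space $\{Z\mid Z\cdot u\le0\}$, hence in a cone $C\in\F_\H$ contained in that half-space. Then $u\in C^o$ and $\dist(X,C)\le\|X-Y\|=\delta$.
\end{proof}

\section{Embedding of weakly reversible systems by shortcuts in cycles}

We first extend the calculation of Example~1 to cycles of any length.

\begin{lem}\label{lem:cycle}
Let $K\subset\RR^n$ be a convex cone. Suppose that $s_1,\dots,s_r\in\RR^n$ and $a_1,\dots,a_r\in\RR$ satisfy $s_j-s_i\in K$ whenever $a_j\le a_i$. Then
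\[
a_1(s_2-s_1)+\dots+a_{r-1}(s_r-s_{r-1})+a_r(s_1-s_r)\in K .
\]
\end{lem}

\begin{proof}
We use induction on $r$. For $r=1$ the sum is $0$. For $r\ge2$, rotate the indices so that $a_r$ is largest, and rewrite the last two terms (Fig.~\ref{fig:shortcut}) as
\begin{equation}\label{eq:shortcut}
\begin{split}
&a_{r-1}(s_r-s_{r-1})+a_r(s_1-s_r)\\
&\qquad=a_{r-1}(s_1-s_{r-1})+(a_r-a_{r-1})(s_1-s_r).
\end{split}
\end{equation}
The final term lies in $K$, because $a_{r-1}\le a_r$ and $a_1\le a_r$. What remains is the sum for $s_1,\dots,s_{r-1}$ and $a_1,\dots,a_{r-1}$, which lies in $K$ by induction.
\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[>=stealth]
\node (p) at (0,0) {$s_{r-1}$};
\node (m) at (1.8,1.5) {$s_r$};
\node (q) at (3.6,0) {$s_1$};
\draw[->,thick] (p) -- node[above left] {$a_{r-1}$} (m);
\draw[->,thick] (m) -- node[above right] {$a_r$} (q);
\draw[->,dashed] (q) to[bend left=40] (p);
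\node at (5,0.5) {$=$};
\node (P) at (6.6,0) {$s_{r-1}$};
\node (M) at (8.4,1.5) {$s_r$};
\node (Q) at (10.2,0) {$s_1$};
\draw[->,thick] (P) -- node[above] {$a_{r-1}$} (Q);
\draw[->,thick] (M) -- node[above right] {$a_r-a_{r-1}$} (Q);
\draw[->,dashed] (Q) to[bend left=40] (P);
\end{tikzpicture}
\end{center}
\caption{\label{fig:shortcut}{\it Bypassing the vertex of largest flux leaves a shorter cycle and one vector of $K$. The dashed part of the cycle is unchanged.}}
\end{figure}

\begin{thm}\label{thm:main}
Every variable-$k$ weakly reversible polynomial dynamical system can be embedded into a toric differential inclusion.
\end{thm}

\begin{proof}
Write the system as (\ref{eq:system}) with $\G$ weakly reversible, and choose directed cycles $Z_1,\dots,Z_g$ that cover $E$. Let $c_e\ge1$ be the number of them that contain the edge $e$, and let $N=\max_e c_e$. Let $U$ be the finite set of differences $s'-s$ of distinct vertices that lie on a common $Z_l$. Put $\H=\{u^\perp\mid u\in U\}$, and take any $\delta>0$ such that
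\begin{equation}\label{eq:delta}
\delta\|u\|\ge\log(N/\eps^2)\qquad\text{for all } u\in U .
\end{equation}

Fix $x$ and $t$, and let $K=F_{\F_\H,\delta}(\log x)$. Sharing each flux equally among the chosen cycles through its edge, we get
\begin{equation}\label{eq:share}
f(x,t)=\sum_{l=1}^g\ \sum_{e\in Z_l}a_e\,v(e),\qquad\text{where } a_e=\frac{k_e(t)}{c_e}\,x^{s(e)} .
\end{equation}
Suppose that $e$ and $e'$ lie on the same $Z_l$ and that $a_{e'}\le a_e$. Then $u=s(e')-s(e)$ satisfies
\begin{equation}\label{eq:ratio}
x^u\le\frac{c_{e'}\,k_e(t)}{c_e\,k_{e'}(t)}\le\frac{N}{\eps^2}.
\end{equation}
So either $u=0$, or $u\in U$ and $(\log x)\cdot u\le\delta\|u\|$ by (\ref{eq:delta}). In both cases $u\in K$, in the second by Lemma~\ref{lem:test}. Thus Lemma~\ref{lem:cycle} applies to each inner sum in (\ref{eq:share}), and $f(x,t)\in K$.
\end{proof}

\section{Applications and conclusions}

The proof is shorter than the earlier ones because it never has to compare the total flux in one direction with the total flux in the other. The cut argument of~\cite{OpenAI,Lv} makes that comparison as follows. One fixes a test vector $w\in K^o$ and cuts the graph at each level of the function $s\mapsto w\cdot s$. A fact such as Lemma~\ref{lem:test} shows that the monomials above a cut are much larger than those below it. A return path supplies a descending edge whenever there is an ascending one, and an estimate shows that this edge outweighs all the ascending edges together. Summing over the cuts, weighted by the gaps between levels, gives $w\cdot f\le0$. Finally one needs $K^{oo}=K$, which rests on a separation theorem and on the closedness of a sum of polyhedral cones.

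Of these steps we keep only Lemma~\ref{lem:test}. The others are replaced by the bookkeeping (\ref{eq:share}) and the identity (\ref{eq:shortcut}), which exhibit $f(x,t)$ explicitly as a sum of vectors of $K$. Since no test vector is chosen, ties between projections do not arise, and neither does the case distinction of~\cite{Craciun_2019} between points inside and outside the uncertainty regions.

Nothing is lost in the parameters. The fan $\F_\H$ is the one constructed in~\cite{Craciun_2019}, and choosing one cycle for each edge gives $N\le|E|$. For a single cycle, or for a reversible graph covered by its cycles of length two, we have $N=1$. Then (\ref{eq:delta}) becomes $\delta\ge\max_{u\in U}2|\log\eps|/\|u\|$, which is the value given in~\cite{Craciun_2019} for these cases. Some authors define $F_{\F,\delta}(X)$ as the polar of the intersection of the cones that appear in (\ref{eq:tdi}). That polar visibly contains the sum (\ref{eq:tdi}), so the proof covers this definition as well.

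The bounds on the coefficients enter only through (\ref{eq:ratio}). Hence the proof applies, with $\eps^{-2}$ replaced by $R$, to any positive coefficients $k_e(x,t)$ such that $k_e/k_{e'}\le R$ whenever $e$ and $e'$ lie on a common chosen cycle. This includes the extension noted in~\cite[Section~5]{Craciun_2019}, in which only the ratios within each connected component are bounded.

Our argument relies on cycles, so it does not give the endotactic theorem of~\cite{Craciun_Deshpande}. It also concerns only the embedding: the construction of invariant regions, which is needed for applications to persistence~\cite{Craciun_GAC,CNP}, is a separate problem.

\begin{thebibliography}{99}

\bibitem{Craciun_2019}
G.~Craciun, Polynomial dynamical systems, reaction networks, and toric differential inclusions, {\em SIAM J. Appl. Algebra Geom.} 3 (2019), 87--106. arXiv:1901.02544.

\bibitem{Craciun_GAC}
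G.~Craciun, Toric differential inclusions and a proof of the Global Attractor Conjecture, arXiv:1501.02860, version~3, 2026.

\bibitem{Craciun_Deshpande}
G.~Craciun and A.~Deshpande, Endotactic networks and toric differential inclusions, {\em SIAM J. Appl. Dyn. Syst.} 19 (2020), 1798--1822. arXiv:1906.08384.

\bibitem{CNP}
G.~Craciun, F.~Nazarov and C.~Pantea, Persistence and permanence of mass-action and power-law dynamical systems, {\em SIAM J. Appl. Math.} 73 (2013), 305--329.

\bibitem{HLP}
G.~H.~Hardy, J.~E.~Littlewood and G.~P\'olya, {\em Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{Horn_Jackson}
F.~Horn and R.~Jackson, General mass action kinetics, {\em Arch. Rational Mech. Anal.} 47 (1972), 81--116.

\bibitem{Lv}
H.~Lv, C.~Ni, M.~Wang and S.~He, Global convergence of detailed balanced mass action systems, arXiv:2610.30808, 2026.

\bibitem{Muller}
S.~M\"uller, A new decomposition of the graph Laplacian and the binomial structure of mass-action systems, arXiv:2205.11210, 2022.

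\bibitem{OpenAI}
OpenAI, Boundedness and persistence of weakly reversible mass-action systems, preprint, September 25, 2026, \texttt{github.com/openai/math}.

\bibitem{Ziegler}
G.~M.~Ziegler, {\em Lectures on Polytopes}, Springer, 1995.

\end{thebibliography}

\end{document}
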